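\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{recollection}[definition]{Recollection}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUR}{\mathrm{MU}_{\mathbb R}}
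\newcommand{\MUG}{\mathrm{MU}^{(\!(G)\!)}}
\newcommand{\BPR}{\mathrm{BP}_{\mathbb R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Map}{Map}

\title{\textbf{Real Quotients via Reflected Associahedra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Quinn and Zhu proved that quotients of Real bordism are $\E_\sigma$-algebras, and that twisted monoid quotients of its norms are algebras over the coinduced operad. We give a short proof. The classical obstruction theory for $\A_\infty$-structures can be run compatibly with the reflection of the associahedra. For the quotient by one class, the obstructions then lie in degrees $k\rho-1$, where the homotopy groups vanish. The argument works for any countable family of classes of degrees $*\rho$ in a strongly even commutative $C_2$-ring spectrum.
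\end{abstract}

\tableofcontents

\section{Introduction}

Let $x$ be a non-zero-divisor in a commutative ring spectrum $R$ whose homotopy is concentrated in even degrees. Then $R/x$ is an $\A_\infty$-$R$-algebra, for a simple reason found by Angeltveit \cite[Corollary 3.2]{Ang08}, who built on work of Robinson \cite{Rob89}: each higher multiplication has to be extended over a single cell, and that cell has even dimension. The purpose of this article is to show that the same reason accounts for the multiplications on quotients of Real bordism $\MUR$.

\subsubsection*{Quotients with anti-involution}

Write $\sigma$ for the sign representation of $C_2$ and $\rho=1+\sigma$. An $\E_\sigma$-algebra is the coherent form of a ring with anti-involution, and is the input for Real topological Hochschild homology \cite{DMPR21}. For a finite group $G\geq C_2$ put $\MUG=N_{C_2}^G\MUR$. We prove the following theorem of Quinn and Zhu \cite[Theorem A]{QZ26}.

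\begin{mainthm}[Quinn--Zhu]\label{thm:A}
Let $I$ be a set of positive integers.
\begin{enumerate}[(i)]
\item For any classes $\bar x_i\in\pi^{C_2}_{i\rho}\MUR$, $i\in I$, the module $\MUR/(\bar x_i:i\in I)$ can be made into an $\E_\sigma$-$\MUR$-algebra.
\item For any classes $\bar x_i\in\pi^{C_2}_{i\rho}\MUG$, $i\in I$, the module $\MUG/(G\cdot\bar x_i:i\in I)$ can be made into a $\Coind_{C_2}^G\E_\sigma$-$\MUG$-algebra.
\end{enumerate}
\end{mainthm}

The earlier constructions of such structures go through loop spaces. Hahn and Shi \cite{HS20} treated quotients of periodic Real bordism as Thom spectra, using $\mathbb{HP}^\infty$. Quinn and Zhu give a Real form of a construction of Basu, Sagave and Schlichtkrull \cite{BSS20}. They build commutative polynomial $\MUR$-algebras by parametrized operadic Kan extension and write the quotient as a relative tensor product over a group ring of $\mathrm{BU}_\R$. They then refine the structure maps to $\E_\rho$-maps, using a theorem of Hahn and Yuan, the equivariant recognition principle, the Bredon cohomology of $\mathrm{BSU}_\R$ and the lifting theory of \cite{QZ25}. More recently, Basu and Das \cite[Theorem A]{BD26} used Thom spectra over $U(n)$ to treat quotients of an even cofree ring by classes $u_0,\dots,u_{n-1}$ with $|u_i|=i\rho$ and $1+u_0$ a unit.

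Our proof uses none of these tools. Since it deals with one class at a time, it also allows repeated and non-positive degrees. Recall that a $C_2$-spectrum $X$ is \emph{strongly even} if, for every $k\in\Z$, the groups $\pi^{C_2}_{k\rho-1}X$ and $\pi^e_{2k-1}X$ vanish and the restriction $\pi^{C_2}_{k\rho}X\to\pi^e_{2k}X$ is an isomorphism \cite[Definition 3.1]{HM17}.

\begin{mainthm}\label{thm:B}
Let $R$ be a strongly even commutative $C_2$-ring spectrum and let $(x_j)$ be a countable family of homogeneous classes in $\pi^{C_2}_{*\rho}R$. Then $R/(x_j)$ is equivalent, as a module under $R$, to a strictly associative $R$-algebra with anti-involution which is cofibrant as an $R$-module. In particular, it is an $\E_\sigma$-$R$-algebra.
\end{mainthm}

\subsubsection*{The obstruction groups}

The proof is a dimension count. Let $U_n$ be the permutation representation of $C_2$ on $\{1,\dots,n\}$ given by reversing the order. Modulo its boundary, the associahedron $K_n$ with its reflection is the sphere $S^{U_{n-1}-1}$. If $|x|=i\rho$, the top cell of the $n$th smash power of $R/x$, with the action that reverses the factors, has dimension $ni\rho+U_n$. So the $n$th multiplication has to be extended over one cell, of dimension
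\[
 (ni\rho+U_n)+(U_{n-1}-1)=(ni+n-1)\rho .
\]
The obstruction lies in $\pi^{C_2}_{k\rho-1}(R/x)$ for $k=ni+n-1$, and this group is zero.

The induction is that of Robinson and Angeltveit, and the model of the associahedra is due to Boardman and Vogt. For chain complexes, $\A_\infty$-structures compatible with reversal were studied by Braun \cite{Bra14}. The vanishing of the obstruction group comes from the gap in the homotopy of a strongly even spectrum, observed by Greenlees \cite[Lemma 1.2]{Gre18}. The gap makes it unnecessary to assume that $x$ is a non-zero-divisor, a hypothesis which Hahn and Wilson \cite{HW18} removed non-equivariantly by a different argument. What we add is the equivariant identification of the cell. We do not recover the Thom spectrum descriptions of \cite{QZ26,BD26}, and we do not discuss the results of \cite{QZ26} on orientations.

\subsection*{Outline}

Section~\ref{sec:operad} describes the associahedra with their reflection, and turns algebras over them into strict algebras. Section~\ref{sec:quotients} runs the obstruction theory and deduces both theorems. Its last subsection is needed only when $C_2$ is not central in $G$, and may be skipped for $G=C_{2^n}$.

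\subsection*{Notations \& Conventions}

\begin{enumerate}[(1)]
\item We work with orthogonal spectra. A $C_2$-spectrum is an orthogonal spectrum with an involution $\tau$, and weak equivalences are the genuine ones. Commutative ring spectra are strictly commutative; see \cite[Section B.12]{HHR16} for $\MUR$.
\item Modules over a commutative $C_2$-ring spectrum $R$ carry the stable model structure of \cite[Theorem III.7.6]{MM02}. It is topological and monoidal, and $R$ is cofibrant. Smash products of $R$-modules are taken over $R$. Formulas with elements abbreviate commutative diagrams.
\item For an $R$-module $X$, we write $X^{[n]}$ for $X^{\wedge n}$ with the involution $y_1\wedge\dots\wedge y_n\mapsto\tau y_n\wedge\dots\wedge\tau y_1$.
\item An \emph{$R$-algebra with anti-involution} is an $R$-module $A$ with an equivariant unit $R\to A$ and an equivariant, associative and unital product $A^{[2]}\to A$. Thus $\tau(ab)=\tau(b)\tau(a)$.
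\item An $\E_\sigma$-$R$-algebra is an algebra in $R$-modules over the operad $\D_\sigma$ of little disks in $\sigma$. An algebra with anti-involution is one: a configuration of intervals multiplies its inputs from left to right, and this is equivariant because reflection reverses the order. The coinduced operad has spaces $\Map^{C_2}(G,\D_\sigma(n))$, as in \cite[Definition 6.14]{BH15}. See Remark~\ref{rem:language} for the language of $G$-$\infty$-operads.
\item The quotient $R/x$ is the homotopy cofiber of $x\colon\Sigma^{|x|}R\to R$, and $R/(x_j)$ is the derived smash product of the modules $R/x_j$. For an infinite family this means the homotopy colimit of the finite smash products.
\end{enumerate}

\section{Associahedra with reflection}\label{sec:operad}

\subsection{The operad of metric trees}

We use the cubical model of Stasheff's associahedra \cite{Sta63} from \cite{BV73}; see also \cite{MT14}.

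\begin{construction}\label{con:trees}
For $n\geq2$, let $K_n$ be the space of planar rooted trees with $n$ leaves in which every vertex has at least two incoming edges and every inner edge has a length in $[0,\infty]$. A tree with an edge of length $0$ is identified with the tree in which that edge is contracted. The leaves and the root edge count as having length $\infty$. Let $K_1$ and $K_0$ be points, represented by a single edge and by the empty tree.

These spaces form a non-symmetric operad $K$, with unit $K_1$ and compositions
\[
 \circ_j\colon K_r\times K_s\longrightarrow K_{r+s-1}.
\]
For $r,s\geq2$, the tree $a\circ_jb$ is obtained by grafting $b$ onto the $j$th leaf of $a$, along an edge of length $\infty$. For $s=0$ we delete the $j$th leaf of $a$. If a vertex is then left with one incoming edge, we erase it and merge its two edges, adding their lengths. Deletion respects the contraction of edges because $0+\ell=\ell$. Two deletions commute because addition is associative, and deletion commutes with grafting because $\infty+\ell=\infty$.

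The group $C_2$ acts on $K_n$ by taking the mirror image $a\mapsto\bar a$. For $a\in K_r$ we have
\begin{equation}\label{eq:mirror}
 \overline{a\circ_jb}=\bar a\circ_{r+1-j}\bar b .
\end{equation}
\end{construction}

Let $\partial K_n$ be the subspace of trees with an inner edge of length $\infty$. It is the union of the \emph{faces}, that is, of the images of the embeddings $\circ_j\colon K_r\times K_s\to K_n$ with $r,s\geq2$. The space $K_n$ is a finite cubical complex, and the reflection permutes the cubes and their coordinates. After barycentric subdivision, $(K_n,\partial K_n)$ is therefore a finite $C_2$-CW pair.

\begin{lemma}\label{lem:sphere}
Each $K_n$ is $C_2$-contractible. For $n\geq2$ there is a $C_2$-homeomorphism $K_n/\partial K_n\cong S^{U_{n-1}-1}$.
\end{lemma}

\begin{proof}
For the contraction, identify $[0,\infty]$ with $[0,1]$ and scale all inner lengths to $0$.

Consider a tree in $K_n\setminus\partial K_n$. For $1\leq j\leq n-1$, let $h_j$ be the distance from the root vertex to the vertex at which the paths from leaves $j$ and $j+1$ to the root meet. This defines a continuous map
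\[
 h\colon K_n\setminus\partial K_n\longrightarrow\{h\in[0,\infty)^{n-1}:\textstyle\min_jh_j=0\}.
\]
It is a bijection, with the following inverse. The zeros of $h$ divide the leaves into blocks, which are the branches at the root vertex. A block with more than one leaf is attached by an edge whose length is the least $h_j$ inside that block. Subtract this length from the $h_j$ inside the block and repeat. The map $h$ is proper, since no inner edge is longer than $\max_jh_j$. So it is a homeomorphism.

The target of $h$ projects homeomorphically onto $\R^{n-1}/\R(1,\dots,1)$, and reflection reverses the order of the $h_j$. Hence $K_n\setminus\partial K_n$ is the representation $U_{n-1}-1$. Now take one-point compactifications.
\end{proof}

\subsection{Involutive \texorpdfstring{$\A_\infty$}{A-infinity}-algebras}

Fix a commutative $C_2$-ring spectrum $R$. We need the standard homotopical properties of indexed smash products.

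\begin{recollection}\label{rec:powers}\hfill
\begin{enumerate}[(i)]
\item Let $X\to Y$ be a cofibration of cofibrant $R$-modules. Write $\partial Y^{[n]}$ for the colimit of the punctured cube of $n$-fold smash products of $X$ and $Y$ having at least one factor $X$. Then $\partial Y^{[n]}\to Y^{[n]}$ is a cofibration of cofibrant modules, with cofiber $(Y/X)^{[n]}$.
\item The functor $X\mapsto X^{[n]}$ preserves weak equivalences between cofibrant modules.
\item Suppose that $R$ is a commutative $G$-ring spectrum, and abbreviate $N=N_{C_2}^G$ and $\Res=\Res^G_{C_2}$. The relative norm
\[
 N_RX=R\wedge_{N\Res R}NX
\]
is a strong symmetric monoidal functor from $\Res R$-modules to $R$-modules. It preserves weak equivalences between cofibrant modules, and so computes its derived functor on them.
\end{enumerate}
For $R=\Sph$ see \cite[Section B.5]{HHR16}, and \cite[Theorem 2.32]{ABG18} for the various stable model structures. The proofs are inductions over cells. They apply to any $R$, because the generating cofibrations and acyclic cofibrations of modules are free, and on free modules $(R\wedge X)^{[n]}=R\wedge X^{[n]}$ and $N_R(\Res R\wedge X)=R\wedge NX$.
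\end{recollection}

\begin{definition}
An \emph{involutive $\A_\infty$-algebra} is an $R$-module $M$ with equivariant $R$-module maps
\[
 m_n\colon (K_n)_+\wedge M^{[n]}\longrightarrow M,\qquad n\geq0,
\]
such that the unit $m_0\colon R\to M$ is a cofibration, $m_1$ is the identity, and
\begin{equation}\label{eq:algebra}
 m_{r+s-1}(a\circ_jb;\,y_1,\dots,y_{r+s-1})
 =m_r\bigl(a;\,y_1,\dots,m_s(b;\,y_j,\dots,y_{j+s-1}),\dots,y_{r+s-1}\bigr)
\end{equation}
for all $a\in K_r$ and $b\in K_s$ with $1\leq j\leq r$ and $s\geq0$.
\end{definition}

Such algebras can be smashed together, and May's bar construction \cite[Section 9]{May72} makes them strict.

\begin{proposition}\label{prop:strict}
Let $M_1,M_2,\dots$ be a finite or infinite sequence of involutive $\A_\infty$-algebras. Their derived smash product is equivalent, as a module under $R$, to an $R$-algebra with anti-involution which is cofibrant as a module.
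\end{proposition}

\begin{proof}
The diagonals of the $K_n$ make each $M_1\wedge\dots\wedge M_l$ an involutive $\A_\infty$-algebra. The maps between these products given by the units are algebra maps and cofibrations. So their colimit $M$ is an involutive $\A_\infty$-algebra, and it computes the derived smash product.

By \eqref{eq:mirror}, the formulas
\[
 \bK X=\bigvee_{n\geq0}(K_n)_+\wedge X^{[n]},\qquad \bT X=\bigvee_{n\geq0}X^{[n]}
\]
define monads on $R$-modules. The module $M$ is a $\bK$-algebra, and $\bT$-algebras are the same as algebras with anti-involution. Collapsing each $K_n$ gives a map of monads $\bK\to\bT$. By Lemma~\ref{lem:sphere}, the map $\bK X\to\bT X$ is a $C_2$-homotopy equivalence for every $X$. Consider the maps of $\bK$-algebras
\[
 M\longleftarrow|B_\bullet(\bK,\bK,M)|\longrightarrow|B_\bullet(\bT,\bK,M)|\eqqcolon A .
\]
The left one is an equivalence by the extra degeneracy, and the right one is the realization of a levelwise equivalence. Both simplicial modules are Reedy cofibrant: their terms are cofibrant by Recollection~\ref{rec:powers}(i), and the degenerate part of each term is a wedge summand because $K_1$ is a point. Hence the right map is an equivalence and $A$ is cofibrant. Finally, $A$ is a $\bT$-algebra because $\bT$ commutes with geometric realization.
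\end{proof}

\section{Multiplications on quotients}\label{sec:quotients}

\subsection{Quotients by one class}

\begin{proposition}\label{prop:one}
Let $R$ be a commutative $C_2$-ring spectrum and let $x\in\pi^{C_2}_{i\rho}R$ with $i\in\Z$. Suppose that $\pi^{C_2}_{k\rho-1}(R/x)=0$ for all $k$. Then the projection $R\to R/x$ is represented by the unit of an involutive $\A_\infty$-algebra.
\end{proposition}

\begin{proof}
Represent the projection by a cofibration $m_0\colon R\to M$ with $M$ fibrant, so that $M/R\simeq R\wedge S^{i\rho+1}$. Let $m_1$ be the identity. Fix $n\geq2$ and suppose that we have equivariant maps $m_0,\dots,m_{n-1}$ satisfying all instances of \eqref{eq:algebra} that involve only these maps.

The instances with $r=1$ or $s=1$ are automatic. The remaining instances that involve $m_n$ and no higher map are of two kinds.
\begin{enumerate}[(a)]
\item If $r,s\geq2$ and $r+s-1=n$, the relation prescribes $m_n$ on a face of $K_n$.
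\item If $r=n$ and $s=0$, it prescribes $m_n$ when the $j$th input is the unit: delete the $j$th leaf and apply $m_{n-1}$.
\end{enumerate}
These prescriptions agree on overlaps, by the inductive hypothesis. A tree lying on two faces has two inner edges of infinite length. Cutting them writes it as a composite of three trees, and both prescriptions give the corresponding composite of three operations. Two prescriptions of kind (b) both give $m_{n-2}$ of the tree with the two leaves deleted. If the tree is $a\circ_jb$ and one input is the unit, then (a) deletes the corresponding leaf from $a$ or $b$, grafts, and applies $m_{n-1}$. This agrees with (b), because deletion commutes with grafting.

We thus obtain a map $f\colon D_n\to M$ from the source of the pushout product
\[
 D_n=\bigl((\partial K_n)_+\wedge M^{[n]}\bigr)\cup\bigl((K_n)_+\wedge\partial M^{[n]}\bigr)
 \longrightarrow(K_n)_+\wedge M^{[n]},
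\]
where $\partial M^{[n]}$ is formed using $m_0$. The map $f$ is equivariant, since reflection permutes the prescriptions by \eqref{eq:mirror}. Any equivariant extension of $f$ will serve as $m_n$.

By Recollection~\ref{rec:powers} and Lemma~\ref{lem:sphere}, the pushout product is a cofibration of cofibrant modules, with cofiber
\[
 K_n/\partial K_n\wedge(M/R)^{[n]}\simeq R\wedge S^{W},\qquad W=(U_{n-1}-1)+(i\rho+1)\otimes U_n .
\]
We have $\rho\otimes U_n\cong n\rho$. Exactly one of $n$ and $n-1$ is odd, so the two $C_2$-sets underlying $U_n$ and $U_{n-1}$ have one fixed point and $n-1$ free orbits between them. Therefore $U_n+U_{n-1}\cong1+(n-1)\rho$, and
\[
 W=(ni+n-1)\rho .
\]
The obstruction to extending $f$ up to homotopy is the composite $R\wedge S^{W-1}\to D_n\to M$. It lies in $\pi^{C_2}_{W-1}(R/x)$, which is zero by assumption. As $M$ is fibrant, the homotopy extension property gives a strict extension. This completes the induction.
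\end{proof}

\subsection{Quotients of strongly even rings}

\begin{lemma}[{\cite[Lemma 1.2]{Gre18}}]\label{lem:gap}
If $X$ is strongly even, then $\pi^{C_2}_{k\rho-2}X=0$ for all $k$.
\end{lemma}

\begin{proof}
The cofiber sequence $(C_2)_+\to S^0\to S^\sigma$ gives an exact sequence
\[
 \pi^{C_2}_{(k-1)\rho}X\xrightarrow{\ \res\ }\pi^e_{2k-2}X\longrightarrow\pi^{C_2}_{k\rho-2}X\longrightarrow\pi^{C_2}_{(k-1)\rho-1}X .
\]
The first map is onto and the last group is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $x\in\pi^{C_2}_{i\rho}R$, there is an exact sequence
\begin{equation}\label{eq:les}
 \pi^{C_2}_{k\rho-1}R\longrightarrow\pi^{C_2}_{k\rho-1}(R/x)\longrightarrow\pi^{C_2}_{(k-i)\rho-2}R\xrightarrow{\ x\ }\pi^{C_2}_{k\rho-2}R .
\end{equation}
The first and third groups vanish, by strong evenness and Lemma~\ref{lem:gap}. So Proposition~\ref{prop:one} applies to every $x_j$. Proposition~\ref{prop:strict} finishes the proof.
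\end{proof}

The spectrum $\MUR$ is strongly even by Hu and Kriz \cite[Theorem 4.11]{HK01}; see \cite[Section 3]{HM17}. Hence Theorem~\ref{thm:A}(i) is a special case of Theorem~\ref{thm:B}.

\begin{example}
The localization $(\MUR)_{(2)}$ is also strongly even. So its quotients $\BPR\langle n\rangle$ are $\E_\sigma$-$\MUR$-algebras, as shown in \cite{QZ26}. Since classes of degree $0$ are allowed, the same holds for the connective Real Morava $K$-theories $\BPR\langle n\rangle/(2,\bar v_1,\dots,\bar v_{n-1})$.
\end{example}

\subsection{Twisted monoid quotients}

Let $R$ be a commutative $G$-ring spectrum and let $(x_j)$ be a countable family of homogeneous classes in $\pi^{C_2}_{*\rho}R$. We keep the notation of Recollection~\ref{rec:powers}(iii).

\begin{recollection}[{\cite[Section 2.4]{HHR16}}]
Let $P$ be the smash product of the free associative ring spectra $\Sph[x_j]$ on the spheres $S^{|x_j|}$. It maps to $\Res R$ by the classes $x_j$, and to $\Sph$ by sending them to zero. The twisted monoid quotient is the derived smash product
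\[
 R/(G\cdot x_j)=R\wedge_{NP}\Sph ,
\]
formed along $NP\to N\Res R\to R$. Equivalently, it is $R\wedge_{R[G\cdot x_j]}R$ for $R[G\cdot x_j]=R\wedge NP$, which is the form used in \cite{QZ26}.
\end{recollection}

\begin{lemma}\label{lem:norm}
Suppose that $(\Res R)/(x_j)$ is equivalent to an $\E_\sigma$-$\Res R$-algebra $A$ which is cofibrant as a module. Then $R/(G\cdot x_j)$ is equivalent to a $\Coind_{C_2}^G\E_\sigma$-$R$-algebra.
\end{lemma}

\begin{proof}
Since $\Sph$ is the cofiber of multiplication by $x_j$ on $\Sph[x_j]$, we have $A\simeq\Res R\wedge_P\Sph$. The derived norm is symmetric monoidal and commutes with geometric realization. Hence
\[
 N_RA\simeq R\wedge_{N\Res R}\bigl(N\Res R\wedge_{NP}\Sph\bigr)\simeq R/(G\cdot x_j).
\]
The functor $N_R$ is strong symmetric monoidal, and for a $C_2$-space $Z$ there is a natural monoidal isomorphism $N_R(Z_+\wedge X)\cong\Map^{C_2}(G,Z)_+\wedge N_RX$. Applying $N_R$ to the structure maps of $A$ therefore gives maps
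\[
 \Map^{C_2}(G,\D_\sigma(n))_+\wedge(N_RA)^{\wedge n}\longrightarrow N_RA
\]
which make $N_RA$ an algebra over the coinduced operad. This step is standard; compare \cite[Section 6]{BH15}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) when $C_2$ is central in $G$]
In this case $\Res\MUG$ is the smash product of $|G/C_2|$ copies of $\MUR$. By the Real Thom isomorphism, $\MUR\wedge\MUR$ is a wedge of modules of the form $\Sigma^{k\rho}\MUR$; see \cite{HK01} or \cite[Section 5]{HHR16}. By induction the same is true of $\Res\MUG$, which is thus strongly even. Apply Theorem~\ref{thm:B} and Lemma~\ref{lem:norm}.
\end{proof}

\begin{remark}\label{rem:language}
Quinn and Zhu state their theorem for $G$-$\infty$-operads. There $\E_\sigma$ is the genuine operadic nerve of $\D_\sigma$, and $\D_\sigma$ is equivalent to the discrete operad for algebras with anti-involution \cite[Section 7.1]{Hor19}. The parametrized category of spectra, with its norms, is a localization of the point-set one; see \cite{LLP25}. The strict algebras constructed here, being cofibrant as modules, therefore give algebras in their sense. In that language, the last step of Lemma~\ref{lem:norm} is the formal fact that norms carry algebras over an operad to algebras over its coinduction \cite[Construction 2.2.5]{QZ25}.
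\end{remark}

\subsection{Non-central subgroups of order two}

For general $G$, the ring $R=\Res\MUG$ need not be strongly even. The obstruction groups still vanish for every non-zero class.

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) in general]
Decomposing $G/C_2$ into $C_2$-orbits shows that $R$ is a smash product of copies of $\MUR$ and of $N_e^{C_2}\MU$, with at least one copy of $\MUR$. We have $\MU\wedge\MU\simeq\MU\wedge Y$ as $\MU$-modules, where $Y$ is a wedge of even spheres. Hence
\[
 \MUR\wedge N_e^{C_2}\MU\simeq\MUR\wedge_{N_e^{C_2}\MU}N_e^{C_2}(\MU\wedge\MU)\simeq\MUR\wedge N_e^{C_2}Y .
\]
The norm of $Y$ is a wedge of spectra $S^{k\rho}$ and $(C_2)_+\wedge S^{2k}$, and such wedges are closed under smash products. It follows that $R$ is a wedge of spectra $\Sigma^{k\rho}\MUR$ and $(C_2)_+\wedge\Sigma^{2k}\MU$.

For both kinds of summand, $\pi^{C_2}_{*\rho-1}$ vanishes and restriction is injective on $\pi^{C_2}_{*\rho}$ and on $\pi^{C_2}_{*\rho-2}$. For the first kind this follows from strong evenness and Lemma~\ref{lem:gap}. For the second it holds because $\MU$ is even and restriction is split injective on the homotopy of an induced spectrum. So $R$ has the same properties.

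Let $x\in\pi^{C_2}_{i\rho}R$ be non-zero. Then $\res x$ is a non-zero element of the integral domain $\pi^e_*R=\pi_*\MU^{\wedge|G/C_2|}$. Multiplication by $x$ is therefore injective on $\pi^{C_2}_{*\rho-2}R$. By \eqref{eq:les} we get $\pi^{C_2}_{*\rho-1}(R/x)=0$, so Proposition~\ref{prop:one} applies. If instead $x=0$, then $R/x=R\vee\Sigma^{i\rho+1}R$ with the square-zero product is an algebra with anti-involution whose unit is a cofibration.

In either case $R/x$ is represented by an involutive $\A_\infty$-algebra. Proposition~\ref{prop:strict} and Lemma~\ref{lem:norm} now give the result.
\end{proof}

\end{document}
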